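\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\pn}{\textit{pnw}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{On Counting Prefix Normal Words by Rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary word is prefix normal if, among its factors of any given length, the
prefix has the largest number of $1$s. Burcsi, Fici, Lipt\'ak, Ruskey and Sawada
bounded the number $\pn(n)$ of such words of length $n$ by
\[
2^{n-4\sqrt{n\lg n}}\le \pn(n)\le 2^{n-\lg n+1}
\]
for large $n$. We give short, self-contained proofs of both inequalities. The lower
bound comes from a recursive rearrangement: move the two largest letters to the
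front, pair up the others, and repeat. This uses no probability and no binomial
estimates, and it gives $\pn(n)\ge 2^{n-\lg^2 n-\lg n}$ for all $n\ge 1$. The upper
bound comes from a symmetry argument on blocks of equal length. One further short
argument recovers the theorem of Balister and Gerke that
$\pn(n)=2^{n-\Theta(\lg^2 n)}$.
\end{abstract}

\begin{keyword}
prefix normal words, binary languages, enumeration, rearrangements.
\end{keyword}

\end{frontmatter}

\section{Introduction}

Suppose that we slide a window of fixed length along a binary word and count the
$1$s in it. The word is {\em prefix normal} if, for every window length, the count
never exceeds its initial value. Thus $110110$ is prefix normal, while $101100$ is
not, because of the factor $11$. Fici and Lipt\'ak~\cite{FL11} introduced these
words in connection with binary jumbled pattern matching. Their number $\pn(n)$ at
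length $n$ is sequence A194850 of the OEIS.

\medskip

The main enumeration result of Burcsi, Fici, Lipt\'ak, Ruskey and
Sawada~\cite{BFLRS17} is that, for all sufficiently large $n$,
\begin{equation}\label{eq:main}
2^{n-4\sqrt{n\lg n}}\le \pn(n)\le 2^{n-\lg n+1}.
\end{equation}
For the lower bound they count words made of a long run of $1$s followed by
balanced blocks. For the upper bound they show that prefix normal words are, up to
exchanging the letters, pre-necklaces, and then apply estimates from~\cite{RSW92}.
That route in fact ends just short of the constant in~\eqref{eq:main}; see
Remark~\ref{rem:preneck}. Balister and Gerke~\cite{BG19} later proved the
conjecture $\pn(n)=2^{n-\Theta(\lg^2 n)}$ of~\cite{BFLRS14,BFLRS17}, which
implies~\eqref{eq:main}. Their lower bound combines a biased random word,
Hoeffding's inequality and an entropy computation. Their upper bound combines a
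large deviation estimate with an induction over geometrically growing prefix
lengths.

\medskip

We give a simpler proof of~\eqref{eq:main}. Its main step is to show that a fixed
set of at most $n^{1+\lg n}$ permutations suffices to make every word of length $n$
prefix normal. We have not found this argument in the literature, although padding
a sequence of blocks with large letters at the front is already the idea behind the
lower bound in~\cite{BFLRS14,BFLRS17}. Our upper bound starts from the case
distinction on the first run of $1$s in~\cite{BFLRS14}, which gives
$O(2^n\lg^2 n/n)$, and adds one comparison of blocks.

\medskip

Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:rearr} describes the
rearrangement. The proof of~\eqref{eq:main} is completed in
Section~\ref{sec:bounds}. Section~\ref{sec:sharp}, which is not needed
for~\eqref{eq:main}, shortens the upper bound proof of~\cite{BG19}.
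Section~\ref{sec:conclusion} lists some remaining questions.

\section{Basics}\label{sec:basics}

We write $\lg$ for the logarithm to base $2$. A {\em word} is a finite sequence of
real numbers, called its {\em letters}, and it is {\em binary} if all letters are
$0$ or $1$. A {\em factor} is a sequence of consecutive letters. The {\em weight}
of a word is the sum of its letters.

\begin{definition}[Prefix normal words]
A word is {\em prefix normal} if each of its factors weighs at most as much as the
prefix of the same length. We denote by $\pn(n)$ the number of prefix normal
{\em binary} words of length $n$.
\end{definition}

For binary words this is the usual notion; weighted alphabets have been considered
in~\cite{EFKN}. We allow other letters so that we can treat a pair of letters as a
single one.

Random words are always uniformly distributed binary words. We need one standard
fact about them: for $N\ge1$ and every $s$,
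\begin{equation}\label{eq:point}
\Prob(\text{a random word of length $N$ has weight $s$})\le 1/\sqrt N .
\end{equation}
Indeed, with $t=\lceil N/2\rceil$, the largest of these probabilities is
$\binom{2t}{t}4^{-t}=\prod_{i=1}^t\frac{2i-1}{2i}$, whose square is at most
$\prod_{i=1}^t\frac{2i-1}{2i+1}=\frac1{2t+1}$.

\section{Rearranging a word into a prefix normal word}\label{sec:rearr}

For $u=u_1\cdots u_N$, call $u_1u_2,\ u_3u_4,\ldots$ the {\em pairs} of $u$. If $N$
is odd, the last letter belongs to no pair. Let
$u^*=(u_1+u_2)(u_3+u_4)\cdots$ be the word of length $\lfloor N/2\rfloor$ whose
letters are the weights of the pairs.

\begin{lemma}\label{lemma:pair}
If $u^*$ is prefix normal and $x\ge y\ge u_i$ for all $i$, then $xyu$ is prefix
normal.
\end{lemma}

\begin{proof}
A factor starting at the second position has the same letters as the prefix of its
length, except that $x$ is replaced by a letter that is at most $x$. So it suffices
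to consider a non-empty factor $v$ of $u$.

Such a factor consists of $r\ge0$ consecutive pairs and $e\le2$ further letters.
As $u^*$ is prefix normal, $v$ weighs at most $W+ey$, where $W=u_1+\cdots+u_{2r}$.
The prefix of $xyu$ of length $2r+e$ is obtained from $xyu_1\cdots u_{2r}$ by
deleting the last $2-e$ letters. The first letter is not deleted, so each deleted
letter is at most $y$. Hence this prefix weighs at least
$x+y+W-(2-e)y\ge W+ey$. \qed
\end{proof}

\begin{lemma}\label{lemma:perm}
For every $n\ge1$ there is a set $G_n$ of at most $n^{1+\lg n}$ permutations of
the positions $1,\ldots,n$ such that every word of length $n$ is made prefix normal
by some member of $G_n$.
\end{lemma}

\begin{proof}
For $n\le3$ take all $n!\le n^{1+\lg n}$ permutations; a non-increasing word is
prefix normal. For $n\ge4$ put $h=\lfloor n/2\rfloor-1\ge1$, and let $G_n$ consist
of the permutations that can be carried out in the following two steps.
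\begin{enumerate}
\item Choose an ordered pair of distinct positions and move their letters to the
front, keeping the other $n-2$ letters in order.
\item Permute the $h$ pairs of those other letters, as units, by a member of $G_h$.
\end{enumerate}
Given a word, choose its largest and second largest letters in the first step. In
the second step, choose a permutation that makes the word of pair weights prefix
normal, which exists by induction. The result is prefix normal by
Lemma~\ref{lemma:pair}. Finally,
$|G_n|\le n^2h^{1+\lg h}\le n^2(n/2)^{\lg n}=n^{1+\lg n}$. \qed
\end{proof}

\begin{example}
Take $0010110111$. Moving the last two letters to the front gives
$11\;00\;10\;11\;01$, where the four remaining pairs have weights $0,1,2,1$. The
same procedure rearranges these weights to $2,1,0,1$. This yields the prefix normal
word $11\;11\;10\;00\;01$.
\end{example}

\section{Enumeration results}

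\subsection{Lower and upper bounds}\label{sec:bounds}

The next two theorems imply~\eqref{eq:main}, with room to spare on both sides.

\begin{theorem}\label{thm:low}
For all $n\ge1$, we have $\pn(n)\ge 2^{n-\lg^2n-\lg n}$.
\end{theorem}

\begin{proof}
Each member of $G_n$ acts bijectively on $\{0,1\}^n$, so it makes exactly $\pn(n)$
binary words prefix normal. By Lemma~\ref{lemma:perm},
$2^n\le n^{1+\lg n}\,\pn(n)$. \qed
\end{proof}

\begin{theorem}\label{thm:up}
We have $\pn(n)=O(2^n n^{-1.15}\lg n)$. In particular, $\pn(n)\le 2^{n-\lg n+1}$
for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Let $n$ be large, and put $k=\lfloor0.9\lg n\rfloor$ and
$q=\lfloor\sqrt{n-k}\rfloor$. A prefix normal binary word either avoids the factor
$1^k$ or begins with it. Looking at disjoint blocks of length $k$, we see that a
random word of length $n$ avoids $1^k$ with probability at most
$(1-2^{-k})^{\lfloor n/k\rfloor}=\exp(-\Omega(n^{0.1}/\lg n))$.

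Now consider $1^ku$, with $u$ random of length $n-k$. Let $X_1,\ldots,X_q$ be the
weights of the first $q$ disjoint blocks of length $q$ in $u$, and let
$M=\max(X_2,\ldots,X_q)$. The prefix of $1^ku$ of length $q$ weighs at most
$k+X_1$, so prefix normality forces $X_1\ge M-k$. By symmetry,
$\Prob(X_1>M)\le1/q$. Since $X_1$ is independent of $M$, inequality~\eqref{eq:point}
gives $\Prob(M-k\le X_1\le M)\le(k+1)/\sqrt q$. Altogether,
\[
\frac{\pn(n)}{2^n}\le \exp(-\Omega(n^{0.1}/\lg n))+2^{-k}\,\frac{k+2}{\sqrt q}
=O(n^{-1.15}\lg n).
\]
\hfill\qed
\end{proof}

\begin{remark}\label{rem:preneck}
Counting pre-necklaces cannot by itself give the upper bound in~\eqref{eq:main}.
The number of pre-necklaces of length $n$ equals the number of Lyndon words of
length at most $n$, which is
\[
\sum_{i=1}^n\Big(\frac{2^i}{i}+O(2^{i/2})\Big)
=\frac{2^{n+1}}{n}\Big(1+\frac1n+O(n^{-2})\Big).
\]
For large $n$ this is slightly more than $2^{n-\lg n+1}$. The last display in the
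upper bound proof of~\cite{BFLRS17} (arXiv version) omits a factor $2$, and with
this factor restored it gives $(1+o(1))2^{n-\lg n+1}$.
\end{remark}

\subsection{A matching upper bound}\label{sec:sharp}

Theorem~\ref{thm:low} and the next theorem together give
$\pn(n)=2^{n-\Theta(\lg^2n)}$. The plan of the proof is due to Balister and
Gerke~\cite{BG19}: a prefix normal word typically has heavy prefixes at lengths
growing by factors of $4$, and this is unlikely for a random word. We replace their
induction by the classical Chernoff bound, applied once to a weighted sum.

\begin{theorem}\label{thm:sharp}
For all sufficiently large $n$, we have $\pn(n)\le 2^{n-(\lg^2n)/600}$.
\end{theorem}

\begin{proof}
The {\em excess} of a binary word is its number of $1$s minus its number of $0$s.
Let $r$ be even. The excess of a random word of length $r^2$ is even and
symmetrically distributed. The interval $(-r/2,r/2)$ contains at most $r/2$ even
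integers, each attained with probability at most $1/r$ by~\eqref{eq:point}. So the
excess is at least $r/2$ with probability at least $1/4$.

Put $m=\lfloor(\lg n)/6\rfloor$ and $k_j=m4^j$ for $1\le j\le m$. Splitting a
random word of length $k_j$ into $m$ equal parts and taking $r=2^j$, we find that
its excess is at least $m2^{j-1}$ with probability at least $4^{-m}$. Let $w$ be a
random word of length $n$. Since $k_j\le8^m$ and $n\ge64^m$, it contains $8^m$
disjoint blocks of length $k_j$. Thus, outside an event of probability at most
$m(1-4^{-m})^{8^m}\le me^{-2^m}$, the word $w$ has for every $j$ a factor of length
$k_j$ and excess at least $m2^{j-1}$. If such a word is prefix normal, then
\[
Z:=\sum_{j=1}^m2^{-j}S_{k_j}\ge \frac{m^2}{2},
\]
where $S_k$ is the excess of the prefix of $w$ of length $k$.

Write $Z=\sum_i c_ix_i$ in terms of the independent signs $x_i=2w_i-1$. Since
$\Ex(S_kS_l)=\min(k,l)$, we have
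\[
\sum_ic_i^2=\Ex Z^2=m\sum_{j,l=1}^m2^{-|j-l|}\le3m^2 .
\]
From $\cosh t\le e^{t^2/2}$ we get $\Ex e^{Z/6}=\prod_i\cosh(c_i/6)\le e^{m^2/24}$,
and Markov's inequality gives $\Prob(Z\ge m^2/2)\le e^{-m^2/24}$. Therefore
\[
\frac{\pn(n)}{2^n}\le me^{-2^m}+e^{-m^2/24}=e^{-(1+o(1))(\lg^2n)/864}.
\]
The claim follows because $\lg e>1.44=864/600$. \qed
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

The rearrangement explains the term $\lg^2n$ in the exponent: there are about
$\lg n$ rounds of pairing, and recording the two positions chosen in a round takes
$O(\lg n)$ bits. The argument does not depend on the alphabet. It shows that a word
of $n$ independent, identically distributed real letters is prefix normal with
probability at least $n^{-1-\lg n}$, whatever their distribution.

By Theorems~\ref{thm:low} and~\ref{thm:sharp}, the quotient
$(n-\lg\pn(n))/\lg^2n$ eventually lies between $1/600$ and $1+o(1)$. Does it
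converge, and if so, to what? One may also ask for the smallest possible size of
the set $G_n$ in Lemma~\ref{lemma:perm}. The same two theorems' proofs show that it
is $2^{\Theta(\lg^2n)}$, but leave the constant undetermined.

\begin{thebibliography}{9}

\bibitem{BG19}
P.~Balister and S.~Gerke.
The asymptotic number of prefix normal words.
{\em Theoret. Comput. Sci.}, 784:75--80, 2019. arXiv:1903.07957.

\bibitem{BFLRS14}
P.~Burcsi, G.~Fici, Zs.~Lipt\'ak, F.~Ruskey, and J.~Sawada.
Normal, Abby Normal, prefix normal.
In {\em Proc. FUN 2014}, LNCS 8496, pages 74--88, 2014. arXiv:1404.2824.

\bibitem{BFLRS17}
P.~Burcsi, G.~Fici, Zs.~Lipt\'ak, F.~Ruskey, and J.~Sawada.
On prefix normal words and prefix normal forms.
{\em Theoret. Comput. Sci.}, 659:1--13, 2017. arXiv:1611.09017.

\bibitem{EFKN}
Y.~Eikmeier, P.~Fleischmann, M.~Kulczynski, and D.~Nowotka.
Weighted prefix normal words: Mind the gap.
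arXiv:2005.09281, 2020.

\bibitem{FL11}
G.~Fici and Zs.~Lipt\'ak.
On prefix normal words.
In {\em Proc. DLT 2011}, LNCS 6795, pages 228--238, 2011. arXiv:1805.12405.

\bibitem{RSW92}
F.~Ruskey, C.~Savage, and T.~M.~Y. Wang.
Generating necklaces.
{\em J. Algorithms}, 13(3):414--430, 1992.

\end{thebibliography}

\end{document}
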